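\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{md}{Model Example}
\newtheorem*{ml}{Main Lemma}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{\varphi}
\newcommand{\A}{{\mathcal A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Discrete Translates with a Nice Generator:\\ There Is No Borel Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which discrete sets $\La$ admit an integrable function whose $\La$-translates span $L^p(\R)$? For $p=1$ the answer is given by a density. We prove that for $1<p\le2$ no answer of this kind exists: these sets form a complete analytic, hence non-Borel, family. This is so already for perturbations of the integers which only just fail to be quasi-analytically small. For sums of powers we find an explicit criterion. For instance, the set $\{n+n^\alpha\}$, $0<\alpha<1$, admits such a function if and only if $\alpha$ is irrational.
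\end{abstract}

\section{Introduction}

\noindent{\bf 1. Spectra for translates}. The Fourier transform is normalized by
\[
\hat G(x)=\int_\R e^{-2\pi itx}G(t)\,dt .
\]

\begin{definition}
A function $\g\in L^p(\R)$ is a $\La$-generator in $L^p$ if the translates $\g(x-\lambda)$, $\lambda\in\La$, span $L^p(\R)$. If such a function exists, $\La$ is called a $p$-spectrum. A generator is nice if it also belongs to $L^1(\R)$.
\end{definition}

For $p=1$ every generator is nice, and Bruna, Olevskii and Ulanovskii \cite{BOU} gave a complete description:

{\it A discrete set is a $1$-spectrum exactly when its Beurling--Malliavin density is infinite.}

For $p>2$ every unbounded set is a $p$-spectrum \cite{FOSZ}. For $1<p\le2$ arithmetic matters. The set $\Z$ is not a $2$-spectrum, but every set $\{n+a_n\}$ with $0\ne a_n\to0$ is one \cite{O}. Lev and Tselishchev \cite{LT} proved that such a set is a $p$-spectrum for all $p>1$, with a generator lying in every $L^q$, $q>1$.

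\medskip\noindent{\bf 2. Nice generators}. In general one cannot pass to $q=1$ here. Olevskii and Ulanovskii \cite{OU1} showed that some perturbations of the integers have no nice generator in $L^2$, while the quasi-analytically small ones have a Schwartz generator. For exponentially small perturbations they later constructed one Schwartz function that serves all $p>1$ \cite{OU2,OU3}. Other uniformly discrete sets with Schwartz generators were found in \cite{L,LT}, starting from Landau's complete exponential systems on large sets \cite{La}.

\medskip\noindent{\bf 3. The characterization problem}. It is pointed out in \cite{OU3} that an effective description of spectra, such as the one for $p=1$, is missing for other exponents. The results above give sufficient conditions for a nice generator, and examples without one. We show that for nice generators and $1<p\le2$ the gap between these cannot be closed.

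The notion of an effective description is made precise in the usual way. A condition written in terms of the points of $\La$ by means of densities, series, limits and countably many quantifiers defines a {\it Borel} family of sets. A subset of a Polish space is {\it analytic} if it is a projection of a Borel set. It is {\it complete analytic} if, in addition, every analytic subset of the Cantor set is its preimage under a continuous map. Such a set is not Borel, see \cite{K}. Our model is the theorem of Kaufman and Solovay that the closed sets of uniqueness for trigonometric series form a non-Borel family, see \cite{KL}.

\section{Results}

Let $\omega\ge2$ be a non-decreasing function on $[0,\infty)$. We consider the sets
\begin{equation}\label{per}
\La=\{\lambda_n=n+a_n,\ n\in\Z\},\qquad 0<|a_n|\le e^{-\omega(|n|)}.
\end{equation}
With coordinatewise convergence of $(a_n)$ they form a Polish space $\A_\omega$. The perturbations are called quasi-analytically small if
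\begin{equation}\label{qa}
\int_1^\infty\frac{\omega(t)}{t^2}\,dt=\infty .
\end{equation}

\begin{theorem}
{\rm(i)} If \eqref{qa} holds, then every $\La\in\A_\omega$ admits a Schwartz function which is a generator in $L^p$ for all $p>1$.

{\rm(ii)} If \eqref{qa} fails, then for each $1<p\le2$ the sets $\La\in\A_\omega$ having a nice generator in $L^p$ form a complete analytic family. So do the sets having a Schwartz generator in $L^p$.
\end{theorem}

Part (i) is essentially known \cite{OU1,OU3,L}, and is included for comparison. The new statement is (ii). It applies, for example, to perturbations of size at most $\exp(-|n|/\log^2|n|)$. The proof shows that even the two extreme cases cannot be separated:

\begin{corollary}
Suppose \eqref{qa} fails, and let $\mathcal B\subset\A_\omega$ be a Borel family. Either $\mathcal B$ omits a set which has a Schwartz generator for all $p>1$, or $\mathcal B$ contains a set which has no nice generator for any $p\le2$.
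\end{corollary}

The same complexity is present among the subsets of one fixed set, such as $\{n+e^{-|n|-2}\}$. For $A\subset\Z$ write $\La_A=\{\lambda_n,\ n\in A\}$.

\begin{theorem}
Let $\La$ satisfy \eqref{per} and \eqref{qa}, and let $1<p\le2$. The sets $A$ for which $\La_A$ has a nice generator in $L^p$ form a complete analytic subset of $\{0,1\}^\Z$. The same holds for Schwartz generators.
\end{theorem}

Explicit criteria can thus be expected only in special classes. We give one for sums of powers. It shows that a regular perturbation need not be small at all.

\begin{theorem}
Let $\La=\{n+h(n),\ n=1,2,\dots\}$, where
\[
h(w)=c_1w^{\alpha_1}+\dots+c_mw^{\alpha_m},
\]
the $c_l$ are real and non-zero, and the exponents $\alpha_l<1$ are distinct and non-zero.

{\rm(i)} If some $\alpha_l$ is negative or irrational, then $\La$ admits a Schwartz function which is a generator in $L^p$ for all $p>1$.

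{\rm(ii)} Otherwise $\La$ has no nice generator in any $L^p$, $1\le p<\infty$.
\end{theorem}

So $\{n+1/n\}$ and $\{n+n^{1/\sqrt2}\}$ have Schwartz generators, and $\{n+\sqrt n\}$ has no nice generator.

The Fourier transform of a nice generator may vanish on a closed set, and this set has to be adapted to $\La$. To prove Theorems 1 and 2 we arrange that finding a suitable closed set amounts to finding an infinite branch in a given tree. Integrability is essential here: in the last section we show that the family of all $p$-spectra is Borel.

\section{Generators and Uniqueness Sets}

Put $e_\lambda(t)=e^{2\pi i\lambda t}$ and $E(\La)=\{e_\lambda,\ \lambda\in\La\}$. The spectrum of $f=\hat G$ is the support of $G$. For an open set $\Omega\subset\R$ let
\[
S(\Omega)=\{\hat G:\ G\in C_c^\infty(\Omega)\}.
\]
The Schwartz space is denoted by $\mathcal S$. We call $\La$ a {\it uniqueness set} for $S(\Omega)$ if no non-zero $f\in S(\Omega)$ vanishes on $\La$. In that case no non-zero distribution with compact support in $\Omega$ annihilates $E(\La)$: take its complex conjugate and convolve with narrow smooth bumps. In particular, $E(\La)$ is then complete in $L^2(K)$ for every compact $K\subset\Omega$.

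The two lemmas of this section adapt known arguments. The first goes back to \cite{BOU,OU1}, and the category argument in it is that of Lev \cite{L}, based on \cite{AAG}.

\begin{lemma}
{\rm(a)} If $\La$ has a nice generator in $L^p$, $1\le p<\infty$, then $\La$ is a uniqueness set for $S(\Omega)$ for some dense open set $\Omega$. If $p\le2$, one may take $\Omega$ with $|\R\setminus\Omega|=0$.

{\rm(b)} Let $\Sigma$ be a closed set of Hausdorff dimension zero. If $\La$ is a uniqueness set for $S(\R\setminus\Sigma)$, then some Schwartz function is a $\La$-generator in $L^p$ for all $p>1$.
\end{lemma}

\begin{proof}
(a) Write the generator as $\g=\hat\Phi$. The function $\Phi$ is continuous, so $\Omega=\{\Phi\ne0\}$ is open. For $H\in L^1(\R)$ we have
\[
\int_\R\hat H(x)\overline{\g(x-\lambda)}\,dx=\int_\R H(t)\overline{\Phi(t)}e^{-2\pi i\lambda t}\,dt .
\]
If $\hat H\in L^{p'}$, $1/p+1/p'=1$, and the right side vanishes on $\La$, then $H=0$.

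Let $G\in C_c^\infty(\Omega)$ and $\hat G|_\La=0$. By Wiener's lemma, $H=G/\overline\Phi$ satisfies $\hat H\in L^1\cap L^\infty$. Hence $G=0$. Taking $H$ smooth, we see that $\Phi$ cannot vanish on an interval. If $p\le2$, then $\Phi$ cannot vanish on a compact set of positive measure, since the indicator $H$ of this set has $\hat H\in L^2\cap L^\infty\subset L^{p'}$.

(b) Put $\Omega=\R\setminus\Sigma$, and let $Y$ be the closure of $C_c^\infty(\Omega)$ in $\mathcal S$. For a non-empty open set $U\subset Y$, let $O_U$ consist of those $\Phi\in Y$ for which $P\Phi\in U$ with some $P$ in the linear span of $E(\La)$. This set is open. We check that it is dense.

Pick $\chi\in U\cap C_c^\infty(\Omega)$, and let $\Phi\in C_c^\infty(\Omega)$ have no zeros on $\supp\chi$. If a tempered distribution $\beta$ annihilates all $e_\lambda\Phi$, $\lambda\in\La$, then $\beta\Phi=0$, and so $\beta(\chi)=0$. By the Hahn--Banach theorem, $\Phi\in O_U$. Such functions $\Phi$ are dense in $Y$. Indeed, given $\Phi_0\in C_c^\infty(\Omega)$, take $\Phi=\Phi_0+c\chi_1$, where $\chi_1\in C_c^\infty(\Omega)$ equals $1$ on $\supp\chi$, and $-c$ is a small complex number off the curve $\Phi_0(\R)$.

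By Baire's theorem, some $\Phi\in Y$ lies in $O_U$ for all $U$ from a countable base. Then the closed span in $\mathcal S$ of the $\La$-translates of $\hat\Phi$ contains $S(\Omega)$.

It remains to see that $S(\Omega)$ is dense in $L^p$. For $p\ge2$, an annihilator in $L^{p'}$ has a Fourier transform which is a function and vanishes almost everywhere. For $1<p<2$ we use Beurling's theorem \cite{B}: all the translates of a function in $L^1\cap L^p$ span $L^p$ if the zero set of its Fourier transform has Hausdorff dimension less than $2(p-1)/p$. We apply it to $\hat\Phi_1$, where $\Phi_1\in Y$ is positive on $\Omega$. All translates of $\hat\Phi_1$ lie in the closure of $S(\Omega)$.
\end{proof}

The next lemma is a form of the ``shrinkable'' obstruction of \cite{OU1}.

\begin{lemma}
Let $v\ge0$ be non-decreasing, $\int_1^\infty v(t)t^{-2}dt<\infty$, and let
\[
P(z)=\sum_{j=0}^qg_j(z)e^{-2\pi ijz}\not\equiv0,
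\]
where the $g_j$ are entire functions of zero exponential type with $|g_j(x)|\le Ce^{v(|x|)}$ on $\R$. Let $\Omega$ be open, and $\Omega'=\bigcap_{j=0}^q(\Omega-j)$. For every non-zero $f\in S(\Omega')$ there is a non-zero function in $S(\Omega)$ which vanishes at all zeros of $f$ and of $P$.
\end{lemma}

\begin{proof}
For every $\eta>0$ there is a non-zero function $\psi$ with spectrum in $[-\eta,\eta]$ and $|\psi(x)|\le e^{-v(|x|)}$. This is the classical multiplier theorem for monotone weights, see \cite{Ko}. Each $\psi g_j$ is bounded on $\R$ and has exponential type at most $2\pi\eta$, so its spectrum lies in $[-\eta,\eta]$. If $\eta$ is small, the product $f\psi P$ belongs to $S(\Omega)$.
\end{proof}

\section{Small Perturbations}

We extend the periodization argument of \cite{OU1,OU3} from $\Z$ to any set which carries a measure with a thin Fourier transform. We use another theorem of Beurling (\cite{Ko}, Ch.~VII):

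{\it Let $\mu$ be a finite complex measure with $|\mu|([x,\infty))\le Ce^{-\omega(x)}$ for large $x$, where $\omega$ satisfies \eqref{qa}. If $\hat\mu$ vanishes on an interval, then $\mu=0$.}

\begin{lemma}
Let $\mu\ne0$ be a measure with bounded masses and uniformly discrete support $\Gamma$, and let $\hat\mu$ be supported by a closed set $\Sigma$. Suppose $0<|a_\gamma|\le e^{-\omega(|\gamma|)}$, $\gamma\in\Gamma$, where $\omega$ satisfies \eqref{qa}. Then for every $R>0$ the set
\[
\{\gamma+a_\gamma:\ \gamma\in\Gamma,\ \gamma>R\}
\]
is a uniqueness set for $S(\R\setminus\Sigma)$.
\end{lemma}

\begin{proof}
Let $f=\hat G\in S(\R\setminus\Sigma)$ vanish on this set. We show by induction on $k\ge0$ that $f^{(k)}|_\Gamma=0$. Assume this for all smaller orders. For $\gamma\in\Gamma$, $\gamma>R$, Taylor's formula and $f(\gamma+a_\gamma)=0$ give
\[
|f^{(k)}(\gamma)|\le|a_\gamma|\max_{|x-\gamma|\le1}|f^{(k+1)}(x)| .
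\]
These maxima are summable over $\Gamma$. So the finite measure $f^{(k)}\mu$ has the decay required in Beurling's theorem. Its Fourier transform at $\xi$ equals $\langle\hat\mu,G_k(\cdot-\xi)\rangle$, where $G_k(t)=(-2\pi it)^kG(t)$. This is zero for small $\xi$, since $\supp G$ is at a positive distance from $\Sigma$. Hence $f^{(k)}\mu=0$.

Thus the entire function $f$ has a zero of infinite order, and $f=0$.
\end{proof}

\section{Sets Built from Trees}

A {\it node} is a finite, possibly empty, sequence $\sigma=(\sigma_1,\dots,\sigma_k)$ of positive integers, and $|\sigma|=k$ is its level. The children of $\tau$ are the nodes $\tau j$ obtained by appending $j\ge1$. We write $\tau\preceq\sigma$ if $\tau$ is an initial segment of $\sigma$. A {\it tree} is a set of nodes closed under taking initial segments. With pointwise convergence of their indicators, the trees form a compact metrizable space. We need the following classical fact (\cite{K}, Theorem 27.1):

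{\it The trees which have an infinite branch form a complete analytic set.}

\begin{ml}
Let $\La$ satisfy \eqref{per} and \eqref{qa}. There is a continuous map $T\mapsto A(T)$ from trees to subsets of $\Z$ with the following properties.

{\rm(a)} If $T$ has an infinite branch, then $\La_{A(T)}$ is a uniqueness set for $S(\R\setminus\Sigma)$, where $\Sigma$ is some closed set of Hausdorff dimension zero.

{\rm(b)} If $T$ has no infinite branch, then for every open set $\Omega$ with $|\R\setminus\Omega|=0$ some non-zero function in $S(\Omega)$ vanishes on $\La_{A(T)}$.
\end{ml}

The first level of the construction already shows the mechanism.

\begin{md}\rm
Remove from $\Z$ the periodic set $\{1,\dots,j\}+2j\Z$. What remains carries a measure whose Fourier transform lives on $\frac1{2j}\{0,\dots,j\}+\Z$. By Lemmas 1 and 3, the corresponding part of $\La$ has a Schwartz generator. But as $j$ grows, the exceptional sets fill half of each period. We shall see that a set assembled from distant finite pieces, one for each $j$, has no nice generator in $L^2$.
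\end{md}

The loss of completeness for large $j$ comes from the next estimate. It is important that the constant does not depend on $K$.

\begin{lemma}
Let $1\le j<N$. Suppose $K\subset[0,1)$, and $[0,1)\setminus K$ is a union of at most $j/2$ intervals of total length at most $j/(2N)$. Then
\[
\|P\|_{L^2(0,1)}\le C(N)\|P\|_{L^2(K)}
\]
for every trigonometric polynomial $P$ with frequencies in $\Z\setminus(\{1,\dots,j\}+N\Z)$.
\end{lemma}

\begin{proof}
Fix $t\in[0,1/N)$. An interval of length $\ell$ contains at most $N\ell+1$ of the points $t+l/N$, $0\le l<N$. So the number $s$ of these points outside $K$ is at most $j$. The condition on the frequencies gives
\[
\sum_{l=0}^{N-1}P(t+l/N)\,e^{-2\pi irl/N}=0,\qquad r=1,\dots,j.
\]
The first $s$ equations form an invertible Vandermonde system for the $s$ values of $P$ outside $K$. Only finitely many such systems occur for a given $N$. Hence the sum of $|P|^2$ over the points outside $K$ is at most a constant, depending only on $N$, times the sum over the points in $K$. Now integrate in $t$.
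\end{proof}

\begin{proof}[Proof of the Main Lemma]
{\it 1. Periodic sets.} For a node $\tau$ of level $k$ put
\[
M_\tau=\Big(2\prod_{l=1}^k(\tau_l+1)\Big)^{k+1}.
\]
Then $M_\tau\ge2$ and $M_{\tau j}\ge2M_\tau$. For a non-empty node $\rho=\tau j$ define
\[
N_\rho=jM_\tau,\qquad H_\rho=\{1,\dots,j\}+N_\rho\Z,\qquad
\nu_\rho(n)=\prod_{r=1}^j\big(e^{2\pi in/N_\rho}-e^{2\pi ir/N_\rho}\big).
\]
The integer zeros of $\nu_\rho$ are exactly the points of $H_\rho$, and $0\notin H_\rho$. The frequencies of $\nu_\rho$ lie in $D_\rho=N_\rho^{-1}\{0,\dots,j\}\subset[0,1/M_\tau]$. For a non-empty node $\sigma$ set
\[
A_\sigma=\Z\setminus\bigcup_\rho H_\rho,\qquad F_\sigma=\sum_\rho D_\rho,\qquad
\mu_\sigma=\sum_{n\in\Z}\Big(\prod_\rho\nu_\rho(n)\Big)\delta_n,
\]
where $\rho$ runs over the non-empty initial segments of $\sigma$, and $F_\sigma$ is an arithmetic sum of sets. The measure $\mu_\sigma$ is non-zero and periodic, and its support is $A_\sigma$. By the Poisson formula, $\hat\mu_\sigma$ is supported by $F_\sigma+\Z$. For non-empty $\tau\preceq\sigma$ we have
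\begin{equation}\label{nest}
F_\tau\subset F_\sigma\subset F_\tau+[0,2/M_\tau],\qquad \#F_\tau\le M_\tau^{1/(|\tau|+1)}.
\end{equation}

{\it 2. Finite blocks.} For a node $\sigma$ of level $k\ge1$ let
\[
K_\sigma=\{t:\ |t|\le k,\ \dist(t,F_\sigma+\Z)\ge1/k\}.
\]
By Lemma 3, the system $\{e_{\lambda_n}:\ n\in A_\sigma,\ n>R\}$ is complete in $L^2(K_\sigma)$ for every $R$.

Enumerate all non-empty nodes as $\sigma^1,\sigma^2,\dots$ Choose numbers $1\le C_1\le C_2\le\dots$ such that $C_i\ge C(N_\rho)$ for all non-empty $\rho\preceq\sigma^i$, where $C(N)$ is the constant of Lemma 4. Condition \eqref{qa} implies $a_n\to0$. So we may successively choose non-empty finite sets $B_i\subset A_{\sigma^i}$ such that, with $B_0=\{0\}$:

\smallskip
(B1) $\min B_i\ge\max B_{i-1}+iC_i$;

(B2) $e^{2\pi|a_n|}-1\le1/(2C_i)$ for $n\in B_i$;

(B3) with $k=|\sigma^i|$, each of the functions $1,t,\dots,t^k$ is within $1/k$ of the span of $\{e_{\lambda_n},\ n\in B_i\}$ in $L^2(K_{\sigma^i})$.
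\smallskip

The blocks do not depend on any tree. Define
\[
A(T)=\bigcup_{i:\ \sigma^i\in T}B_i .
\]
Whether a given integer belongs to $A(T)$ depends on at most one node, so the map is continuous.

\medskip
{\it 3. Proof of} (a). Let $\tau^1\preceq\tau^2\preceq\dots$, $|\tau^k|=k$, be a branch of $T$. Let $F$ be the closure of $\bigcup_kF_{\tau^k}$, and put $\Sigma=F+\Z$. Since $F$ is compact, $\Sigma$ is closed. By \eqref{nest}, $F$ is covered by at most $M^{1/(k+1)}$ intervals of length $2/M$, where $M=M_{\tau^k}\to\infty$. Hence $\Sigma$ has Hausdorff dimension zero.

Let $G\in C_c^\infty(\R\setminus\Sigma)$, and let $\hat G$ vanish on $\La_{A(T)}$. For all large $k$ we have $\supp G\subset K_{\tau^k}$, and $G$ is orthogonal to the exponentials from the block of $\tau^k$. By (B3), the moments of $G$ of order at most $k$ do not exceed $\|G\|_2/k$ in modulus. So all moments of $G$ vanish, and $G=0$.

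\medskip
{\it 4. Proof of} (b): {\it choice of a compact set.} Choose finite unions of closed intervals
\[
Q_1\subset Q_2\subset\dots\subset\Omega\cap(0,1),\qquad|Q_m|\to1 .
\]
Call a node $\rho=\tau j$ {\it $m$-good} if one of the sets $Q_1,\dots,Q_m$ satisfies the hypothesis of Lemma 4 with this $j$ and $N=N_\rho$. The bound on the total length in that lemma is $1/(2M_\tau)$, which does not depend on $j$. Therefore:

{\it For each $\tau$ there is $m$ such that all but finitely many children of $\tau$ are $m$-good.}

Let $T_m$ be the set of nodes of $T$ with no $m$-good initial segment. These sets are trees, and they decrease as $m$ grows. By the observation just made and induction on $k$, for each $k$ the $k$-th level of $T_m$ is finite for all large $m$.

Suppose every level of every $T_m$ were non-empty. Then all levels of the tree $\bigcap_mT_m$ would be finite and non-empty. K\"onig's lemma would give an infinite branch of $T$, contrary to the assumption. So some $T_m$ has finite height. Increasing $m$, we may assume that $T_m$ is finite. Fix this $m$, put $Q=Q_m$, and take $\eta>0$ with $Q+[-2\eta,2\eta]\subset\Omega$.

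\medskip
{\it 5. Proof of} (b): {\it interpolation on one block.} Let $\sigma^i\in T\setminus T_m$. Then $B_i$ is disjoint from $H_\rho$ for an $m$-good node $\rho\preceq\sigma^i$. By Lemma 4,
\[
\Big\|\sum_{n\in B_i}c_ne_n\Big\|_{L^2(Q)}\ge\frac{\|c\|_2}{C_i}.
\]
Expanding $e^{2\pi ia_nt}$ in a power series and using (B2), we get
\[
\Big\|\sum_{n\in B_i}c_n(e_{\lambda_n}-e_n)\Big\|_{L^2(0,1)}\le\frac{\|c\|_2}{2C_i}.
\]
Thus each $e_{\lambda_n}$, $n\in B_i$, is at distance at least $1/(2C_i)$ in $L^2(Q)$ from the span of the other exponentials of the block. So there are $G_n\in L^2(Q)$ with
\[
\|G_n\|_2\le2C_i,\qquad \hat G_n(\lambda_k)=\delta_{nk}\quad(n,k\in B_i).
\]
In particular, $|\hat G_n|\le2C_i$ on $\R$.

\medskip
{\it 6. Proof of} (b): {\it gluing the blocks.} Fix $\psi\in S((-\eta,\eta))$ with $\psi(0)=1$, and put
\[
u_n(x)=\hat G_n(x)\,\psi(x-\lambda_n).
\]
Below, $C$ denotes constants depending only on $\psi$. By (B1), the distance from $B_i$ to any other block is at least $iC_i$. Also $|\lambda_k-\lambda_n|\ge|k-n|/2$. Hence, for $n\in B_i$,
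\begin{equation}\label{col}
\sum_{k\in A(T),\,k\ne n}|u_n(\lambda_k)|\le C\,C_i\sum_{|k-n|\ge iC_i}\frac1{|k-n|^2}\le\frac Ci .
\end{equation}
Since $C_i\le n$, we also have
\begin{equation}\label{gr}
|u_n(x)|\le\frac{Cn}{1+|x-\lambda_n|}\le C(1+|x|).
\end{equation}

Let $A'$ be the union of the blocks $B_i$ for which $\sigma^i\in T\setminus T_m$ and the right side of \eqref{col} is at most $1/2$. The set $A(T)\setminus A'$ is finite. If $A'$ is empty, we obtain the required function by multiplying any non-zero element of $S(\Omega)$ by a polynomial.

Otherwise fix $n_0\in A'$. By \eqref{col}, the matrix $(u_n(\lambda_k))_{k,n\in A'}$ differs from the identity by an operator of norm at most $1/2$ on $\ell^1(A')$. So there is $c\in\ell^1(A')$ such that $f_0=\sum c_nu_n$ equals $1$ at $\lambda_{n_0}$ and vanishes on the rest of $\La_{A'}$. By \eqref{gr}, the series converges locally uniformly and in $\mathcal S'$. Its sum has at most linear growth, and its spectrum lies in $Q+[-\eta,\eta]$.

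Multiply $f_0$ by $\psi(x-\lambda_{n_0})$, and by a polynomial vanishing at $\lambda_{n_0}$ and on $\La_{A(T)\setminus A'}$. The product is non-zero, decreases rapidly, and has spectrum in $Q+[-2\eta,2\eta]$. It therefore belongs to $S(\Omega)$, and it vanishes on $\La_{A(T)}$.
\end{proof}

\section{Proofs of Theorems 1 and 2}

All the families in these theorems are analytic. Indeed, let $(f_l)$ be dense in $L^p$. A function $\g$ is a generator if for all $l$ and $k$ some finite combination of its translates is within $1/k$ of $f_l$. For fixed $l,k$ this is an open condition on the pair consisting of the set and of $\g$, where $\g$ ranges over $L^1\cap L^p$ or $\mathcal S$. So our families are projections of $G_\delta$ sets.

\begin{proof}[Proof of Theorem 2]
Apply the Main Lemma and Lemma 1. If $T$ has an infinite branch, then $\La_{A(T)}$ has a Schwartz generator for all $p>1$. If it has none, then $\La_{A(T)}$ has no nice generator for any $p\le2$. So the preimage of either family under the continuous map $T\mapsto A(T)$ is the set of trees with an infinite branch.
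\end{proof}

\begin{proof}[Proof of Theorem 1 and the Corollary]
Part (i) follows from Lemma 3 with $\mu=\sum_{n\in\Z}\delta_n$ and $\Sigma=\Z$, and Lemma 1(b).

Now suppose \eqref{qa} fails. We first construct a perturbation in $\A_\omega$ to which Lemma 2 applies. Choose numbers $r_k\ge1$ such that
\[
\#\{k:\ r_k\le t\}\ge2\omega(t+1)\quad(t\ge1),\qquad\sum_k\frac1{r_k}<\infty .
\]
This is possible because the integral in \eqref{qa} converges. The function
\[
W(z)=e^{\omega(2)}\prod_k\Big(1+\frac{z^2}{r_k^2}\Big)
\]
has zero exponential type, and $W(x)\ge e^{\omega(|x|+1)}$ on $\R$. The function $v=\log W$ increases on $[0,\infty)$. Since $\int_0^\infty t^{-2}\log(1+t^2/r^2)\,dt=\pi/r$, we have $\int_1^\infty v(t)t^{-2}dt<\infty$. Thus
\[
P(z)=e^{-\pi iz}\big(W(z)\sin\pi z-\cos\pi z\big)
\]
satisfies the assumptions of Lemma 2 with $q=1$. The expression in brackets changes sign on $(n,n+1/2)$. So $P$ has a zero $n+b_n$ there, and
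\[
0<b_n\le\tan\pi b_n=1/W(n+b_n)\le e^{-\omega(|n|)} .
\]

Next put $a_n^0=e^{-|n|-\omega(|n|)}$. The set $\La^0=\{n+a_n^0\}$ satisfies \eqref{per} and \eqref{qa} with $t+\omega(t)$ in place of $\omega(t)$. Let $A(T)$ be given by the Main Lemma for $\La^0$, and define
\[
\La(T)=\{n+a_n^0:\ n\in A(T)\}\cup\{n+b_n:\ n\notin A(T)\}.
\]
The map $T\mapsto\La(T)\in\A_\omega$ is continuous.

If $T$ has an infinite branch, then already the first part of $\La(T)$ has a Schwartz generator for all $p>1$.

Suppose $T$ has no infinite branch, and let $\Omega$ be open with $|\R\setminus\Omega|=0$. The set $\Omega'=\Omega\cap(\Omega-1)$ has the same properties. By the Main Lemma, a non-zero $f\in S(\Omega')$ vanishes on the first part of $\La(T)$. The second part consists of zeros of $P$. By Lemma 2, a non-zero function in $S(\Omega)$ vanishes on $\La(T)$. By Lemma 1(a), $\La(T)$ has no nice generator for any $p\le2$. This proves (ii).

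Finally, if $\mathcal B$ violated the Corollary, its preimage would be the set of trees with an infinite branch. But that set is not Borel.
\end{proof}

\section{Proof of Theorem 3}

\begin{proof}[Proof of {\rm(i)}]
By Lemma 1(b), it suffices to show that $\La$ is a uniqueness set for $S(\Omega)$ with $\Omega=\R\setminus(\Z+1/2)$. Let $f\in S(\Omega)$ vanish on $\La$. Write
\[
f(z)=\sum_{|j|\le J}g_j(z)e^{-2\pi ijz},
\]
where each $g_j$ has spectrum in $[-s,s]$ for some $s<1/2$. The function
\[
w\mapsto\sum_{|j|\le J}g_j\big(w+h(w)\big)e^{-2\pi ijh(w)}
\]
is analytic for $\operatorname{Re}w\ge1$, and is bounded there by $C\exp(2\pi s|w|+o(|w|))$. At $w=n$ it equals $f(n+h(n))=0$. Since $2\pi s<\pi$, it vanishes identically by Carlson's theorem.

Substitute $w=e^\zeta$ and continue analytically to all $\zeta\in\C$. We obtain
\begin{equation}\label{alg}
\sum_{|j|\le J}g_j(z)e^{-2\pi ijz}X^j=0\quad\mbox{for}\quad
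z=z(\zeta):=e^\zeta+\sum_lc_le^{\alpha_l\zeta},\quad X=\exp(2\pi ie^\zeta).
\end{equation}
We show that this forces all the $g_j$ to vanish.

\smallskip
{\it Case 1: some exponent is negative.} Let $\alpha<0$ be the least exponent, and $c$ its coefficient. For $y\to+\infty$ choose $\zeta_0$ with $ce^{\alpha\zeta_0}=iy$ and bounded imaginary part. Then $\operatorname{Re}\zeta_0\to-\infty$, and $z(\zeta_0+\xi)/(iy)\to e^{\alpha\xi}$ uniformly for $|\xi|\le1$. By Hurwitz's theorem, for large $y$ the equation $z(\zeta)=iy$ has a solution with $|\zeta-\zeta_0|\le1$. For this solution $X\to1$.

Suppose $j$ is the largest index with $g_j\ne0$. All the $g_k(iy)$ are $O(e^{2\pi sy})$, so \eqref{alg} gives
\[
|g_j(iy)|\le Ce^{2\pi(s-1)y}.
\]
But a non-zero function with spectrum in $[-s,s]$ satisfies $\limsup y^{-1}\log|g_j(iy)|\ge-2\pi s$. Since $s-1<-s$, this is a contradiction.

\smallskip
{\it Case 2: all exponents are positive, and one is irrational.} For $k=0,\dots,2J$ and $\operatorname{Re}w>0$ put
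\[
h_k(w)=\sum_lc_le^{2\pi ik\alpha_l}w^{\alpha_l}.
\]
Let $U$ be a disc of radius $1$ centered at a large positive number. For $z\in U$, the map $w\mapsto z-h_k(w)$ is a contraction of the disc $|w-z|\le|z|/2$. Its fixed point $w_k(z)$ is a non-constant analytic function of $z$. Taking $\zeta=\log w_k(z)+2\pi ik$, we see that $X_k(z)=e^{2\pi iw_k(z)}$ is a root of \eqref{alg}.

The functions $X_k$ are distinct. Otherwise $w_k-w_{k'}$ would be a constant integer $r\ge0$ for some $k\ne k'$. Then
\[
h_{k'}(w)=r+h_k(w+r)
\]
on an open set, and hence for all $w>0$. If $r=0$, this gives $e^{2\pi ik\alpha_l}=e^{2\pi ik'\alpha_l}$ for all $l$, which is false for the irrational exponent. If $r>0$, the derivative of the right side stays bounded as $w\to0+$, and that of the left side does not.

So for all $z\in U$ outside a discrete set, equation \eqref{alg} has $2J+1$ distinct non-zero roots $X$. Its coefficients therefore vanish, and all the $g_j$ are zero.
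\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Write $\alpha_l=p_l/q$ with integers $0<p_l<q$, and put $V(u)=\sum_lc_lu^{p_l}$. Let $u_1(z),\dots,u_q(z)$ be the roots of $u^q+V(u)=z$. Consider
\[
P(z)=\prod_{k=1}^q\big(1-e^{-2\pi iu_k^q}\big)
=\prod_{k=1}^q\big(1-e^{-2\pi iz}e^{2\pi iV(u_k)}\big)
=\sum_{j=0}^qg_j(z)e^{-2\pi ijz}.
\]
Up to sign, the $g_j$ are the elementary symmetric functions of the numbers $e^{2\pi iV(u_k)}$, so they are entire. Since $|u_k|\le C(1+|z|)^{1/q}$, they are bounded by $C\exp(C|z|^{1-1/q})$. The function $P$ has only countably many zeros. It vanishes on $\La$, because $u=n^{1/q}$ is a root for $z=n+h(n)$.

Let $\Omega$ be any dense open set. Then $\bigcap_{j=0}^q(\Omega-j)$ is non-empty. By Lemma 2, a non-zero function in $S(\Omega)$ vanishes on $\La$. It remains to apply Lemma 1(a).
\end{proof}

\section{Arbitrary Generators}

When no decay is asked of the generator, the search for a closed set disappears. The following observation rests on the same category argument as in \cite{AAG,L}.

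\begin{theorem}
Let $1\le p<\infty$. A set $\La$ is a $p$-spectrum if and only if, for all non-empty open sets $U,V\subset L^p(\R)$, there is $g\in U$ such that some linear combination of the $\La$-translates of $g$ lies in $V$. Consequently, the $p$-spectra form a $G_\delta$ subset of $\R^\N$.
\end{theorem}

\begin{proof}
Suppose the condition holds. For each $V$, the functions $g$ having a combination of $\La$-translates in $V$ form a dense open set. Baire's theorem gives a generator.

Conversely, let $\g$ be a generator. It suffices to show that the generators are dense. Let $k\in L^1(\R)$, with $\hat k$ nowhere zero. Convolution with $k$ commutes with translations, and by Wiener's lemma it has dense range in $L^p$. So $k*\g$ is a generator. Such functions $k$ are dense in $L^1$: if $\hat k_0\in C_c^\infty(\R)$, then $k_0+ce^{-\pi x^2}$ is one of them for almost every $c\in\C$. Finally, the closure of $L^1*\g$ contains all translates of $\g$, and so it equals $L^p$.

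It is enough to take $U,V$ from a countable base. For fixed $U,V$ the condition is open in the sequence $\La$.
\end{proof}

For $p=1$ the two notions of generator coincide, which accounts for the existence of a Borel criterion in that case. For $1<p\le2$, Theorems 1 and 2 rule out such a criterion for nice generators. They do not rule out a geometric description of all $p$-spectra, and that problem remains open. We also do not know whether the sets with a nice generator in $L^p$ form a Borel family when $p>2$.

\end{document}
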